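# A short proof of the decoding theorem for batched sparse codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang and Yeung determined the asymptotic behaviour of belief propagation (BP) decoding of batched sparse (BATS) codes by the differential equation method. We give a short proof of their whole theorem: the sufficient condition, the converse and the trajectory estimates, with a smaller failure probability. We replace the decoder by a process with the same law that deletes the variable nodes in a fixed order. Each quantity in the theorem then becomes exactly a sum of independent bounded random variables, or a difference of two such sums. The only result we quote is Hoeffding's inequality.

## 1. The theorem

### The code

Fix a finite field $\mathbb F_q$, a batch size $M$, and a degree distribution $\Psi=(\Psi_0,\dots,\Psi_D)$. There are $K$ variable nodes $1,\dots,K$ and $n$ batches. Put $\theta=K/n$.

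Independently for each $i$, batch $i$ draws a degree $d_i$ from $\Psi$. It then draws a uniform $d_i\times M$ matrix $G_i$ and, independently, a uniform list of $d_i$ distinct variable nodes, one for each row of $G_i$. Batch $i$ also has a transfer matrix $H_i$ with $M$ rows. The $H_i$ may depend on each other, but are independent of the other choices. Let $\pi_k$ be the fraction of them that have rank $k$.

The *edges* of batch $i$ are the $d_i$ rows of $G_iH_i$, distinguished by position. The *label* $\ell(e)$ of an edge $e$ is its variable node.

### The decoder

As edges are deleted, the *degree* and *rank* of a batch are the number and the rank of its remaining rows. A batch is *decodable* if these rows are linearly independent, and its remaining edges are then called *ready*. A decodable batch stays decodable when it loses edges.

At step $s=1,2,\dots$, the decoder picks a uniformly random ready edge $e_s$ and deletes all edges with label $\ell(e_s)$. It stops when no edge is ready. The number $T$ of steps is the number of decoded variable nodes.

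After $t\le T$ steps, let $R_0(t)$ be the number of ready edges. Let $R_{d,r}(t)$ be the number of edges in batches of degree $d$ and rank $r$, for $(d,r)$ in
$$\mathcal F=\{(d,r):1\le r\le M,\ r<d\le D\}.$$

### The limit functions

Let $h=(h_0,\dots,h_M)$ be a probability vector. Let $\zeta^{d,k}_r$ be the probability that a uniform $d\times k$ matrix over $\mathbb F_q$ has rank $r$. For $0\le x\le1$, put
$$p_{d,r}=\sum_{k=0}^M h_k\zeta_r^{d,k},\qquad \psi_d(x)=\sum_{j=d}^D\Psi_j\binom jd(1-x)^dx^{j-d},$$
$$f_{d,r}(x)=d\,p_{d,r}\,\psi_d(x),\qquad f_0(x)=\sum_{r=1}^M f_{r,r}(x).$$
With $x=\tau/\theta$ and $0\ln 0=0$, define
$$\rho_{d,r}(\tau)=f_{d,r}(x),\qquad \rho_0(\tau)=f_0(x)+\theta(1-x)\ln(1-x).\tag{1}$$
In [1] these functions are introduced as the solution of a system of differential equations. Section 4 checks that the two definitions agree.

**Theorem 1** (Yang and Yeung [1, Theorem 1]). *Fix $\theta$ and $\bar\eta\in(0,1)$, and let $n\to\infty$. Suppose that $\max_k|\pi_k-h_k|=O(n^{-1/6})$ with probability at least $1-\gamma(n)$, where $\gamma(n)=o(1)$. For large $n$, the following hold with probability at least $1-\gamma(n)-O(n^{7/24}e^{-n^{1/8}})$.*

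*(i) If $\rho_0>0$ on $[0,\bar\eta\theta]$, then $T\ge\bar\eta K$, and*
$$|R_\iota(t)-n\rho_\iota(t/n)|=O(n^{5/6})$$
*uniformly for $0\le t\le\bar\eta K$ and $\iota\in\mathcal F\cup\{0\}$.*

*(ii) If $\rho_0(\tau)<0$ for some $\tau\in[0,\bar\eta\theta]$, then $T<\bar\eta K$.*

## 2. Previous proofs and what is new

### Previous work

The proof in [1] establishes concentration of the initial state, computes the expected one-step changes, and controls the jumps by a tail bound on the variable degrees. It then applies a modified form of Wormald's differential equation theorem [2] and solves the resulting system.

Yang and Zhou [3] gave a second proof of the sufficient condition, based on the and-or tree method [4]. That method compares neighbourhoods in the graph with random trees and analyses a recursion on the trees as their depth grows. It follows a bounded number of parallel decoding rounds, so by itself it gives neither the step-by-step estimates in (i) nor the converse (ii).

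These are the two proofs I know of, and they are the two listed in the recent account [5]. Yang, Ng and Yeung [6] give exact recursions for the law of $T$. For LT codes (batch size one) in a Poisson model, the corresponding limit follows from the Markov chain fluid limit of Darling and Norris [7]; see Maneva and Shokrollahi [8].

### What is new

The contribution is the exact representation (3) below, and the proof of all of Theorem 1 that follows from it. The proof uses no drift estimates, martingales, bounds on variable degrees, tree approximation or fixed-point iteration, and no differential equation has to be solved. It also gives a stronger, explicit statement that covers the entire run of the decoder.

**Theorem 2.** *Let $K\ge2D$, fix the transfer matrices, and put $\delta=\sum_k|\pi_k-h_k|$. For every $\varepsilon>0$, with probability at least*
$$1-2(MD+2)(K+1)\,e^{D^2/\theta-2\varepsilon^2n},$$
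*we have, for all $0\le t\le T$ and all $\iota\in\mathcal F\cup\{0\}$,*
$$|R_\iota(t)-n\rho_\iota(t/n)|\le\bigl(D\delta+(D+\sqrt\theta)\varepsilon\bigr)n+1.\tag{2}$$

### Borrowed ideas

Replacing differential equations by independent edge lifetimes is the idea of Janson and Luczak's work on the $k$-core and the giant component [9, 10]. Kim's cut-off line algorithm [11] is closely related. Here the labels themselves serve as lifetimes. Allowing repeated labels at the cost of a constant factor is the usual device from the configuration model [12].

We quote one result.

**Hoeffding's inequality** [13]. *If $S$ is a sum of $m$ independent random variables with values in $[0,b]$, then $\Pr(|S-\mathbb ES|\ge a)\le2e^{-2a^2/(mb^2)}$ for every $a>0$.*

## 3. The proof

### Proof of Theorem 2

**Step 1: make the labels independent.** Consider the model in which all labels are independent and uniform on $\{1,\dots,K\}$, so that a label may repeat within a batch. The decoder is defined as before. An outcome of the original model is more likely there than in the new model by the factor
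$$\prod_{i=1}^n\prod_{j=0}^{d_i-1}(1-j/K)^{-1}\le e^{nD^2/K}=e^{D^2/\theta},$$
where we used $(1-u)^{-1}\le e^{2u}$ for $0\le u\le\frac12$. So it suffices to prove the theorem for independent labels, without the factor $e^{D^2/\theta}$.

**Step 2: delete the labels in a fixed order.** Define a second process, the *sweep*:

> At step $s$, pick a uniformly random ready edge $e_s$. Delete $e_s$ and all edges with label $s$. Stop when no edge is ready.

We claim that the sequence of remaining edge sets has the same law for the sweep as for the decoder.

Condition on all degrees and matrices, and write $v_s=\ell(e_s)$. At step $s$, both processes delete $e_s$ and all edges with a certain label $u_s$. The decoder uses $u_s=v_s$ and the sweep uses $u_s=s$.

Expose the labels only as needed: at step $s$, read $v_s$, and ask of each other remaining edge only whether its label is $u_s$. Given everything exposed before step $s$, the labels of the remaining edges are independent and uniform on the $K-s+1$ values other than $u_1,\dots,u_{s-1}$. This follows by induction, because the choice of $e_s$ does not look at the labels, and step $s$ reveals about a surviving edge only that its label is not $u_s$.

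Hence, in both processes, step $s$ deletes a uniformly random ready edge, and deletes each other remaining edge independently with probability $1/(K-s+1)$. This proves the claim. From now on, $T$ and $R_\iota$ refer to the sweep.

In the sweep, $v_s$ is uniform on $\{s,\dots,K\}$ whatever the past. For $T<s\le K$, draw $v_s$ afresh from this same distribution. Then $v_1,\dots,v_K$ are independent.

**Step 3: an exact identity.** For $0\le t\le K$, let $E_t$ be the set of all edges with label greater than $t$. Let $F_{d,r}(t)$ and $F_0(t)$ be the counts defined like $R_{d,r}(t)$ and $R_0(t)$, but with $E_t$ as the set of remaining edges. After $t\le T$ steps of the sweep, the set that actually remains is $E_t\setminus\{e_1,\dots,e_t\}$.

Take a batch that contains one of $e_1,\dots,e_t$, and let $s\le t$ be the first step at which one of its edges was picked. Just before that step, its remaining rows were exactly its rows in $E_{s-1}$, and they were linearly independent. Since $E_t\subseteq E_{s-1}$, the batch is decodable in $E_t$.

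So removing $e_1,\dots,e_t$ from $E_t$ affects only decodable batches, and these stay decodable. The edges $e_s$ are distinct, and $e_s\in E_t$ exactly when $v_s>t$. Therefore, for all $t\le T$ and $(d,r)\in\mathcal F$,
$$\boxed{\;R_{d,r}(t)=F_{d,r}(t),\qquad R_0(t)=F_0(t)-N(t),\qquad N(t):=\sum_{s=1}^t\mathbf 1\{v_s>t\}.\;}\tag{3}$$

**Step 4: apply Hoeffding's inequality.** Now only the transfer matrices are held fixed. Fix $0\le t\le K$ and put $x=t/K$.

Each $F_\iota(t)$ is a sum of $n$ independent terms in $[0,D]$, one for each batch. Edges lie in $E_t$ independently with probability $1-x$, so a batch has exactly $d$ edges in $E_t$ with probability $\psi_d(x)$. If its transfer matrix has rank $k$, these $d$ rows are independent uniform vectors in the $k$-dimensional row space of that matrix. They have rank $r$ with probability $\zeta_r^{d,k}$. Thus $\mathbb EF_\iota(t)$ is exactly $nf_\iota(x)$ with $\pi$ in place of $h$, and
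$$|\mathbb EF_\iota(t)-nf_\iota(x)|\le D\delta n.\tag{4}$$

The variable $N(t)$ is a sum of at most $K=\theta n$ independent indicators, with
$$\mathbb EN(t)=(K-t)\sum_{s=1}^t\frac1{K-s+1}.$$
For $t<K$, the last sum is within $1/(K-t)$ of $\int_{K-t}^Kdu/u=-\ln(1-x)$. Since $K-t=n\theta(1-x)$,
$$|\mathbb EN(t)+n\theta(1-x)\ln(1-x)|\le1.\tag{5}$$
For $t=K$, both terms in (5) vanish.

By Hoeffding's inequality, each of the events
$$|F_\iota(t)-\mathbb EF_\iota(t)|\ge D\varepsilon n,\qquad |N(t)-\mathbb EN(t)|\ge\sqrt\theta\,\varepsilon n$$
has probability at most $2e^{-2\varepsilon^2n}$. As $\iota$ and $t$ vary, there are at most $(MD+2)(K+1)$ such events. If none occurs, then (3), (4) and (5) give (2). ∎

### Proof of Theorem 1

With probability at least $1-\gamma(n)$, the transfer matrices satisfy $\delta=O(n^{-1/6})$. Condition on any such matrices and apply Theorem 2 with $\varepsilon=n^{-1/6}$. We obtain a constant $C$ such that, with overall probability at least $1-\gamma(n)-O(ne^{-2n^{2/3}})$,
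$$|R_\iota(t)-n\rho_\iota(t/n)|\le Cn^{5/6}\quad\text{for all }t\le T\text{ and all }\iota.\tag{6}$$
This probability bound is stronger than required. Assume (6).

(i) By continuity, $\rho_0\ge c$ on $[0,\bar\eta\theta]$ for some $c>0$. If $T\le\bar\eta K$, then $0=R_0(T)\ge cn-Cn^{5/6}$, which is false for large $n$. So $T>\bar\eta K$, and (6) contains the stated estimates.

(ii) Put $t=\lfloor\tau n\rfloor\le\bar\eta K$. For large $n$, continuity gives $\rho_0(t/n)\le\rho_0(\tau)/2<0$. If $T\ge t$, then $0\le R_0(t)\le n\rho_0(\tau)/2+Cn^{5/6}$, which is false for large $n$. So $T<t\le\bar\eta K$. ∎

## 4. The functions (1) are those of Yang and Yeung

This section matches (1) with the two descriptions of the limit used in [1]. Nothing in Section 3 depends on it.

### The differential equations

Put
$$\bar\alpha_{d,r}=\frac{q^r-1}{q^d-1},\qquad \alpha_{d,r}=1-\bar\alpha_{d,r}=\frac{1-q^{r-d}}{1-q^{-d}}.$$
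In [1], the functions are defined on $[0,\theta)$ by the linear system
$$(\theta-\tau)\rho_{d,r}'=d\,\bigl(\alpha_{d+1,r}\rho_{d+1,r}+\bar\alpha_{d+1,r+1}\rho_{d+1,r+1}-\rho_{d,r}\bigr),\qquad(d,r)\in\mathcal F,\tag{7}$$
$$(\theta-\tau)\rho_0'=\sum_r r\,\alpha_{r+1,r}\rho_{r+1,r}-\rho_0-(\theta-\tau).\tag{8}$$
Terms with degree above $D$ or rank above $M$ are zero. The initial values are $\rho_{d,r}(0)=d\Psi_dp_{d,r}$ and $\rho_0(0)=\sum_r r\Psi_rp_{r,r}$.

The solution is unique, and (1) has these initial values because $\psi_d(0)=\Psi_d$. So we only need to substitute (1) into (7) and (8).

Given that a uniform $(d+1)\times k$ matrix has rank $r$, its column space is a uniform $r$-dimensional subspace of $\mathbb F_q^{d+1}$. Deleting the last row lowers the rank exactly when this subspace contains the last unit vector, which has probability $\bar\alpha_{d+1,r}$. Hence
$$p_{d,r}=\alpha_{d+1,r}\,p_{d+1,r}+\bar\alpha_{d+1,r+1}\,p_{d+1,r+1}\qquad(1\le r\le d).\tag{9}$$
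Termwise differentiation gives $(1-x)\psi_d'=(d+1)\psi_{d+1}-d\psi_d$. Together with (9), this yields
$$(1-x)f_{d,r}'=d\,\bigl(\alpha_{d+1,r}f_{d+1,r}+\bar\alpha_{d+1,r+1}f_{d+1,r+1}-f_{d,r}\bigr)\qquad(1\le r\le d).$$
Since $(\theta-\tau)\frac{d}{d\tau}=(1-x)\frac{d}{dx}$, the case $r<d$ is (7).

Now sum the cases $d=r$ over $1\le r\le M$. As $\bar\alpha_{r+1,r+1}=1$ and $f_{M+1,M+1}=0$, we get
$$(1-x)f_0'=\sum_r r\,\alpha_{r+1,r}f_{r+1,r}-f_0.$$
The function $g(x)=\theta(1-x)\ln(1-x)$ satisfies $(1-x)g'=-g-\theta(1-x)$. Adding these two equations gives (8).

### The incomplete beta form

For code design, [1] expresses $\rho_0$ through the numbers $\hbar_k=\alpha_{k+1,k}\,p_{k+1,k}$. By (9), $\hbar_k=p_{k,k}-p_{k+1,k+1}$, so $p_{r,r}=\sum_{k=r}^M\hbar_k$. Substituting this and $r\binom jr=j\binom{j-1}{r-1}$ into $f_0$ gives
$$\rho_0(\tau)=(1-x)\bigl(\Omega(x)+\theta\ln(1-x)\bigr),$$
where
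$$\Omega(x)=\sum_{k=1}^M\hbar_k\sum_{j=1}^Dj\Psi_j\Pr\{\mathrm{Bin}(j-1,x)\ge j-k\}.$$
The last probability is $1$ for $j\le k$. For $j>k$ it is the regularized incomplete beta function $I_{j-k,k}(x)$. This is the formula in [1].

## 5. Remarks

**Other choices of $\varepsilon$.** Take $\varepsilon$ to be a small constant in Theorem 2 and repeat the proof of Theorem 1. The conclusions about $T$ in (i) and (ii) then fail with exponentially small probability whenever $\delta$ is below a suitable positive constant. So these conclusions need no rate for the convergence $\pi\to h$.

Taking instead $h=\pi$ and $\varepsilon=\sqrt{(\ln n)/n}$ gives trajectory errors $O(\sqrt{n\ln n})$ with probability $1-O(1/n)$. The factor $e^{D^2/\theta}$ does not depend on $n$, but it is large for practical values of $D$. Theorem 2 therefore does not replace the finite-length formulas of [5, 6].

**Other schedules.** The decoded set does not depend on the order of decoding. Suppose one schedule stops with decoded set $S$, and another has so far decoded $S'\subseteq S$. A batch that is decodable after deleting $S'$ is decodable after deleting $S$, so it has no label outside $S$. Thus the second schedule never leaves $S$, and by symmetry the two final sets are equal. The conclusions about $T$ therefore also hold for the decoder that solves a whole batch at a time.

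**Other codes.** Steps 2 and 3 use only two properties of decodability: it does not depend on the labels, and it is preserved when edges are deleted. With independent labels, the representation (3) therefore holds for every local decoding rule with these two properties.

## References

1. S. Yang and R. W. Yeung, Batched sparse codes, *IEEE Trans. Inform. Theory* 60 (2014), 5322–5346. arXiv:1206.5365.
2. N. C. Wormald, The differential equation method for random graph processes and greedy algorithms, in *Lectures on Approximation and Randomized Algorithms*, PWN, 1999, 73–155.
3. S. Yang and Q. Zhou, Tree analysis of BATS codes, *IEEE Commun. Lett.* 20 (2016), 37–40.
4. M. Luby, M. Mitzenmacher and M. A. Shokrollahi, Analysis of random processes via and-or tree evaluation, *Proc. SODA* 1998, 364–373.
5. M. Zhu, S. Yang, M. Jiang and C. Zhao, Performance bounds and degree-distribution optimization of finite-length BATS codes, arXiv:2502.07355.
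6. S. Yang, T.-C. Ng and R. W. Yeung, Finite-length analysis of BATS codes, arXiv:1312.4811.
7. R. W. R. Darling and J. R. Norris, Structure of large random hypergraphs, *Ann. Appl. Probab.* 15 (2005), 125–152.
8. E. Maneva and A. Shokrollahi, New model for rigorous analysis of LT-codes, arXiv:cs/0512029.
9. S. Janson and M. J. Luczak, A simple solution to the $k$-core problem, *Random Structures Algorithms* 30 (2007), 50–62.
10. S. Janson and M. J. Luczak, A new approach to the giant component problem, *Random Structures Algorithms* 34 (2009), 197–216.
11. J. H. Kim, Poisson cloning model for random graphs, arXiv:0805.4133.
12. B. Bollobás, A probabilistic proof of an asymptotic formula for the number of labelled regular graphs, *European J. Combin.* 1 (1980), 311–316.
13. W. Hoeffding, Probability inequalities for sums of bounded random variables, *J. Amer. Statist. Assoc.* 58 (1963), 13–30.
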